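\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmold}{Theorem}
\renewcommand{\thethmold}{\Alph{thmold}}
\newtheorem{thmnew}{Theorem}
\renewcommand{\thethmnew}{\Roman{thmnew}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\gal}{\operatorname{Gal}}
\renewcommand{\phi}{\varphi}

\title{The Galois Closure of a\\ Pseudo Algebraically Closed Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background and Motivation}
A field is pseudo algebraically closed if all absolutely irreducible
curves over it have rational points. In \cite{JR} Jarden and Razon
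introduce a relative notion, which requires one coordinate of the
point to lie in a given subfield.

\begin{definition}\label{def:PAC}
A field extension $M/K$ is \textbf{pseudo algebraically closed (PAC)}
if each absolutely irreducible $p(T,Z)\in M[T,Z]$ that is separable in
$Z$ has infinitely many zeros in $K\times M$.
\end{definition}

There is an equivalent definition in terms of varieties of all
dimensions \cite[Lemma~1.3]{JR}. It contains Definition~\ref{def:PAC}
as the case of plane curves, and we use only this case.

PAC extensions are plentiful. For example, the fixed field of a random
finite tuple of elements of $\gal(\mathbb Q)$ is almost surely PAC
over $\mathbb Q$ \cite{JR}. Galois ones, however, turned out to be
scarce. In \cite{Jarden} Jarden shows that a number field has no
proper Galois PAC extension other than its algebraic closure. In
\cite{BJ} Bary-Soroker and Jarden treat finitely generated infinite
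fields. The general result is the main theorem of Bary-Soroker's thesis
\cite[Theorem~II]{Thesis}, published as \cite[Theorem~1]{BS}.

\begin{thmold}[Bary-Soroker]\label{thm:A}
If $M/K$ is a separable algebraic PAC extension and $M\neq K$, then
the Galois closure of $M/K$ is the separable closure $K_s$. In
particular, $K$ and $K_s$ are the only fields that can be both Galois
and PAC over $K$.
\end{thmold}

The proof in \cite{Thesis,BS} first develops double embedding problems
and their lifting property. For Galois $M/K$, it applies this property
to a wreath product $S_n\wr G$. That group is realized over a field of
rational functions in several variables by a lemma of Haran
\cite{Haran}, and theorems of Bertini type lead back to one variable.
The general case is then reduced to the Galois case by Razon's descent
theorem \cite{Razon} and a base change. We know of no other proof.

\subsection{The Galois Structure of PAC Extensions}
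We give a short proof that uses none of these tools. It needs only
Galois theory, Hensel's lemma for power series, and
Definition~\ref{def:PAC}. It works uniformly in all characteristics
and does not treat the Galois case separately. It also shows that two
conjugates of $M$ already generate $K_s$, a statement that we have not
found in the literature.

\begin{thmnew}\label{thm:I}
Let $M/K$ be a separable algebraic PAC extension. If
$\sigma\in\gal(K)$ is not the identity on $M$, then
$M\cdot\sigma(M)=K_s$.
\end{thmnew}

The idea is that $K$ behaves like a dense subfield of $M$: in a family
of polynomials, a parameter $\alpha\in M$ may be replaced by some
$a\in K$ without changing the splitting field
(Proposition~\ref{prop:spec}). If $\sigma$ moves $\alpha$, then
interpolation gives a family $f$ that splits at $\alpha$, while its
conjugate $f^\sigma$ takes a prescribed value $g$ at $\alpha$. But
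$\sigma$ does not move $a$, so at $a$ the two families have conjugate
values. This forces $g$ to split over $M\cdot\sigma(M)$.

Both steps have classical models. The interpolation imitates the usual
proof of F.~K.~Schmidt's theorem on fields with two independent
Henselian valuations (\cite{Schmidt}, \cite[\S4.4]{EP}), in which one
polynomial approximates both a split polynomial and a prescribed one.
Bary-Soroker points out in the introduction of \cite{BS} that Schmidt's
theorem has consequences parallel to those of Theorem~\ref{thm:A}.
Proposition~\ref{prop:spec} plays the part of Krasner's lemma; a
version of that lemma for the \'etale-open topology appears in
Walsberg's paper \cite{Walsberg}. The fixed field in its proof is a
simple instance of the field crossing, or twisting, argument
(\cite[Lemma~24.1.1]{FJ}, \cite{Debes}, \cite[\S3.2]{Thesis}). Here a
power series expansion provides both the twist and its absolute
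irreducibility.

\section{Preliminaries in Galois Theory}
We fix a separable algebraic PAC extension $M/K$ inside $K_s$. For a
field $K\subseteq N\subseteq K_s$ we write $\gal(N)=\gal(K_s/N)$. If
$f$ is a polynomial over $K_s$ and $\sigma\in\gal(K)$, then $f^\sigma$
is obtained by applying $\sigma$ to the coefficients of $f$. The field
$K$ is infinite, as one sees by taking $p=Z$ in
Definition~\ref{def:PAC}.

Let $L$ be a field and $\alpha\in L$. We regard $L(T)$ as a subfield
of the field of Laurent series $L((T-\alpha))$, and we write
$y(\alpha)$ for the constant term of $y\in L[[T-\alpha]]$.
\textbf{Hensel's lemma} says that if $f\in L[T,X]$ and $x\in L$ is a
simple root of $f(\alpha,X)$, then $f(T,y)=0$ for some
$y\in L[[T-\alpha]]$ with $y(\alpha)=x$. We need one more standard
fact.

\begin{lemma}\label{lem:abs}
Let $\alpha\in M$, and let $p\in M[T,Z]$ be monic in $Z$ and
irreducible over $M(T)$. If $p$ has a root $z\in M((T-\alpha))$, then
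$p$ is absolutely irreducible.
\end{lemma}

\begin{proof}
Let $\tilde M$ be the algebraic closure of $M$. Suppose $q(T,z)=0$,
where $q\in\tilde M[T,Z]$ and $\deg_Zq<\deg_Zp$. Write $q=\sum w_kq_k$
with $q_k\in M[T,Z]$ and with $w_k\in\tilde M$ linearly independent
over $M$. Comparing coefficients of the powers of $T-\alpha$ gives
$q_k(T,z)=0$, so $q_k=0$ for all $k$. Thus $p$ is the minimal
polynomial of $z$ over $\tilde M(T)$. Being monic in $Z$, it is
irreducible in $\tilde M[T,Z]$.
\end{proof}

\section{Specializations in PAC Extensions}
In this section we move a parameter from $M$ to $K$. Beyond the fact
that $K$ is infinite, this is our only use of the PAC property.

\begin{proposition}\label{prop:spec}
Let $\alpha\in M$, and let $f_1,\ldots,f_r\in K_s[T,X]$ be monic in
$X$ with all $f_i(\alpha,X)$ separable. Then there exists $a\in K$
such that all $f_i(a,X)$ are separable and the following holds.
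Whenever $M\subseteq N\subseteq K_s$ and $f_i\in N[T,X]$, the roots of
$f_i(\alpha,X)$ and the roots of $f_i(a,X)$ form isomorphic
$\gal(N)$-sets. In particular, $f_i(a,X)$ splits over $N$ if and only
if $f_i(\alpha,X)$ does.
\end{proposition}

\begin{proof}
Choose a finite Galois extension $L/M$ containing the coefficients of
all $f_i$ and the roots of all $f_i(\alpha,X)$. The group
$G=\gal(L/M)$ acts on $L((T-\alpha))$ through the coefficients. Its
fixed field is $M((T-\alpha))$, which contains $T$. By Hensel's lemma
\begin{equation}\label{eq:roots}
f_i(T,X)=\prod_j\,(X-y_{ij}),\qquad y_{ij}\in L[[T-\alpha]],
\end{equation}
where, for each $i$, the $y_{ij}(\alpha)$ are the distinct roots of
$f_i(\alpha,X)$.

Let $F$ be the field generated over $L(T)$ by the $y_{ij}$ and their
images under $G$. It is finite and separable over $M(T)$. Hence its
fixed field $F^G$ equals $M(T,z)$ for some $z$, which we may take
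integral over $M[T]$. The minimal polynomial $p\in M[T,Z]$ of $z$ is
monic and separable in $Z$, and it is absolutely irreducible by
Lemma~\ref{lem:abs}. Only the identity of $G=\gal(F/F^G)$ fixes $L$
pointwise, so $F=LF^G=L(T)[z]$. Therefore all $y_{ij}$ lie in the ring
\[
R=L[T,z,d^{-1}]\cong L[T,Z,d^{-1}]/(p)
\]
for some nonzero $d\in L[T]$. Replacing $d$ by its norm, we may assume
that $d\in M[T]$.

Since $M/K$ is PAC, $p$ has infinitely many zeros
$(a,b)\in K\times M$, with finitely many $b$ for each $a$. Choose one
such that $a$ is a root neither of $d$ nor of the discriminant of any
$f_i$ with respect to $X$. (These discriminants are nonzero, since
they do not vanish at $\alpha$.) Then $T\mapsto a$, $z\mapsto b$
defines an $L$-homomorphism $\phi\colon R\to L$. It commutes with $G$,
because $G$ fixes $T$, $z$, $d$, $a$, and $b$. By \eqref{eq:roots},
the $\phi(y_{ij})$ are the distinct roots of $f_i(a,X)$.

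Finally, if $M\subseteq N\subseteq K_s$ and $f_i\in N[T,X]$, then
$\gal(N)$, acting through $G$, permutes the set $\{y_{ij}\}_j$. The
maps $y\mapsto y(\alpha)$ and $y\mapsto\phi(y)$ are equivariant
bijections from this set onto the roots of $f_i(\alpha,X)$ and of
$f_i(a,X)$, respectively.
\end{proof}

\section{Restrictions on the Galois Structure of $M/K$}
We now apply the proposition to one explicit polynomial and its
conjugate.

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Put $N=M\cdot\sigma(M)$. It suffices to show that every monic
separable $g\in K[X]$ splits over $N$. As $K$ is infinite, there is a
monic $h\in K[X]$ of the same degree as $g$ whose roots are distinct
and lie in $K$.

Take $\alpha\in M$ with $\sigma\alpha\neq\alpha$, let $m\in K[T]$ be
its minimal polynomial, and set
\[
u(T)=\frac{m(T)}{m'(\alpha)(T-\alpha)}\in M[T].
\]
Then $u(\alpha)=1$. On the other hand $u^\sigma(\alpha)=0$, since
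$\alpha$ is a root of $m(T)/(T-\sigma\alpha)$. Hence the polynomial
\[
f(T,X)=u(T)\,h(X)+\bigl(1-u(T)\bigr)\,g(X)\in M[T,X],
\]
which is monic in $X$, satisfies
\[
f(\alpha,X)=h(X),\qquad f^\sigma(\alpha,X)=g(X).
\]
Let $a\in K$ be given by Proposition~\ref{prop:spec} for $\alpha$ and
the two polynomials $f\in M[T,X]$ and $f^\sigma\in N[T,X]$. Since
$f(\alpha,X)=h$ splits over $M$, so does $f(a,X)$. Since $\sigma a=a$,
it follows that $f^\sigma(a,X)=f(a,X)^\sigma$ splits over $\sigma(M)$,
and hence over $N$. Therefore $f^\sigma(\alpha,X)=g$ splits over $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $M/K$ is separable and $M\neq K$, some $\sigma\in\gal(K)$ is not
the identity on $M$. The Galois closure of $M/K$ contains
$M\cdot\sigma(M)$, which is $K_s$ by Theorem~\ref{thm:I}.
\end{proof}

\begin{remark}
In terms of groups, Theorem~\ref{thm:A} says that the intersection of
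all conjugates of $\gal(M)$ in $\gal(K)$ is trivial when $M\neq K$.
Theorem~\ref{thm:I} says that $\gal(M)$ is malnormal:
\[
\gal(M)\cap\sigma\gal(M)\sigma^{-1}=1
\quad\text{for all }\sigma\in\gal(K)\smallsetminus\gal(M).
\]
\end{remark}

\begin{remark}
The finite case of Razon's descent theorem \cite{Razon}, which we did
not use, also follows from Proposition~\ref{prop:spec}. Let
$x\in K_s$ have minimal polynomial $g$ over $M$. The coefficients of
$g$ generate a field $K(\alpha)\subseteq M$, so $g=f(\alpha,X)$ for
some $f\in K[T,X]$ monic in $X$. The proposition gives a root $x'$ of
$f(a,X)\in K[X]$ with the same stabilizer in $\gal(M)$ as $x$. Thus
$M(x)=M(x')$. Moreover $K(x')$ is linearly disjoint from $M$ over $K$,
because $[K(x'):K]\leq\deg g=[M(x'):M]$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Thesis}
L.~Bary-Soroker, \emph{Pseudo algebraically closed extensions}, Ph.D.
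thesis, Tel Aviv University, 2008, arXiv:0907.2892.

\bibitem{BS}
L.~Bary-Soroker, \emph{On pseudo algebraically closed extensions of
fields}, J. Algebra \textbf{322} (2009), 2082--2105, arXiv:0806.3851.

\bibitem{BJ}
L.~Bary-Soroker and M.~Jarden, \emph{PAC fields over finitely
generated fields}, Math. Z. \textbf{260} (2008), 329--334.

\bibitem{Debes}
P.~D\`ebes, \emph{Galois covers with prescribed fibers: the
Beckmann--Black problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{28} (1999), 273--286.

\bibitem{EP}
A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{FJ}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, second ed.,
Springer, 2005.

\bibitem{Haran}
D.~Haran, \emph{Hilbertian fields under separable algebraic
extensions}, Invent. Math. \textbf{137} (1999), 113--126.

\bibitem{Jarden}
M.~Jarden, \emph{PAC fields over number fields}, J. Th\'eor. Nombres
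Bordeaux \textbf{18} (2006), 371--377.

\bibitem{JR}
M.~Jarden and A.~Razon, \emph{Pseudo algebraically closed fields over
rings}, Israel J. Math. \textbf{86} (1994), 25--59.

\bibitem{Razon}
A.~Razon, \emph{Splitting of $\tilde{\mathbb Q}/\mathbb Q$}, Arch.
Math. (Basel) \textbf{74} (2000), 263--265.

\bibitem{Schmidt}
F.~K. Schmidt, \emph{Mehrfach perfekte K\"orper}, Math. Ann.
\textbf{108} (1933), 1--25.

\bibitem{Walsberg}
E.~Walsberg, \emph{Nash maps over large fields}, 2025,
arXiv:2508.10884.

\end{thebibliography}

\end{document}
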